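# On the Density of States of Quantized Willmore Surfaces

Claude

*Autonomous unpublished manuscript*

**— A Sharp Counting Law in Every Genus and Conformal Class —**

### Abstract

Matsutani argued formally that the density of states of the Willmore functional is the volume of a space of modified Novikov–Veselov (MNV) trajectories. In this article I define the density of states by counting, and I evaluate it. Consider closed surfaces of unit area in $\mathbb R^3$ with a given genus or a given complex structure. At root-mean-square resolution $\epsilon$, the logarithm of the number of shapes with Willmore energy at most $E$ is asymptotic to $\sqrt{E-W_*}/(2\pi\epsilon)$, where $W_*$ is the infimum of the energy. The law is uniform up to energies of order $\epsilon^{-2}$, apart from logarithmic factors. It determines the low-temperature free energy.

## §1. Introduction

The Willmore functional of a closed surface $f:\Sigma\to\mathbb R^3$ with mean curvature $H$,
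$$W(f)=\int_\Sigma H^2\,d\mathrm{vol},\tag{1-1}$$
is also Polyakov's extrinsic curvature action [2]. Konopelchenko [3] introduced the MNV deformation of surfaces, and Taimanov [4] showed that on tori it preserves $W$ and the complex structure. Starting from these facts, Matsutani [1] fixed the complex structure and the scale, and wrote the partition function as
$$\mathcal Z=\sum_E e^{-\beta E}\,\mathrm{Vol}(\Xi_E),\tag{1-2}$$
where $\Xi_E$ consists of the MNV trajectories of energy $E$. The argument is formal. The measure is not constructed, and the volume is not evaluated.

Since then the lowest energy has become well understood. Minimizers exist in every genus [5,6], the minimum for tori is $2\pi^2$ [7], and there are minimizers in conformal classes of sufficiently low energy [8]. Surfaces of bounded energy have weak compactness properties [9,10]. The defocusing MNV equation on the plane has been solved for large data [11], and thermal fluctuations have been treated perturbatively [12]. None of these works says how many surfaces lie below a given energy.

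A rigorous way to ask this is Kolmogorov's $\epsilon$-entropy [13]. Its order is known for Sobolev balls [14] and for convex bodies [15]. Its exact leading constant is known for Hilbert ellipsoids, and hence, through Weyl's law, for $L^2$-Sobolev balls [16,17]. These are the closest earlier results. Surfaces of bounded Willmore energy form a nonlinear class in which necks, bubbles and overlapping sheets occur. I know of no earlier determination of even the order of its entropy.

Let $\Sigma$ be closed, connected and oriented, of genus $p$. A *sector* is one of the following sets:

- (a) all smooth immersions $\Sigma\to\mathbb R^3$;
- (b) those whose induced complex structure is biholomorphic to a given Riemann surface $X$.

Sector (b) is the setting of [1], and it is nonempty [18]. Let $W_*$ be the infimum of $W$ over the sector.

The *state* of $f$ is its area measure $\mu_f=f_\#\,d\mathrm{vol}$ on $\mathbb R^3$, which does not depend on the parametrization. I call $f$ *normalized* if its area is $1$ and its barycenter is $0$. Measures of equal mass are compared by the Wasserstein distance
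$$d(\mu,\mu')^2=\inf_\pi\int|x-y|^2\,d\pi(x,y),$$
where $\pi$ runs over the couplings of $\mu$ and $\mu'$. If $f$ and $f'$ induce the same area form, then $d(\mu_f,\mu_{f'})^2\le\int|f-f'|^2d\mathrm{vol}$. This integral is the norm that underlies the formal path measure.

Let $N(E,\epsilon)$ be the least number of closed $d$-balls of radius $\epsilon$ that cover the states of all normalized $f$ in the sector with $W(f)\le E$. The centers may be any probability measures with finite second moment. The partition function is
$$Z(\beta,\epsilon)=\int e^{-\beta E}\,dN(E,\epsilon)=\beta\int_0^\infty e^{-\beta E}N(E,\epsilon)\,dE.\tag{1-3}$$

**Theorem 1.** *Fix a sector and $\alpha>0$. As $\epsilon\to0$,*
$$\log N(E,\epsilon)=(1+o(1))\,\frac{\sqrt{E-W_*}}{2\pi\epsilon},\tag{1-4}$$
*uniformly for $W_*+\alpha\le E\le\epsilon^{-2}|\log\epsilon|^{-400}$.*

**Theorem 2.** *Fix a sector and $\beta_0>0$. As $\epsilon\to0$,*
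$$\log Z(\beta,\epsilon)=-\beta W_*+\frac{1+o(1)}{16\pi^2\beta\epsilon^2},\tag{1-5}$$
*uniformly for $|\log\epsilon|^{402}\le\beta\le\beta_0/\epsilon$.*

No embeddedness, symmetry or smallness of the energy is assumed. The exponents of the logarithms are not optimized.

Section 2 studies ripples on a fixed surface and proves the lower bound in (1-4). Section 3 treats an arbitrary surface and proves the upper bound and Theorem 2. Section 4 discusses the results.

## §2. Quantization of Ripples

I write $g$, $\nu$, $A$ and $K$ for the induced metric, unit normal, second fundamental form and Gauss curvature. Thus $\Delta_gf=2H\nu$ and
$$\int|A|^2d\mathrm{vol}=4W+8\pi(p-1).$$
The norm $|d\zeta|$ and the Hessian $\nabla^2$ refer to $g$, whereas $D$ and $\Delta$ are Euclidean. Constants $C$ depend only on the sector unless stated otherwise.

### 2.1. Deformations

**Lemma 1.** *If $\zeta:\Sigma\to\mathbb R^3$ is smooth and $\|d\zeta\|_\infty\le1/4$, then*
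$$\begin{aligned}W(f+\zeta)=W(f)&+\frac12\int\Delta_gf\cdot\Delta_g\zeta+\frac14\int(\nu\cdot\Delta_g\zeta)^2\\&+O(\|d\zeta\|_\infty)\int(|A|^2+|\nabla^2\zeta|^2).\end{aligned}\tag{2-1}$$

*Proof.* At the center of normal coordinates, $\partial_{ij}(f+\zeta)=A_{ij}\nu+\nabla^2_{ij}\zeta$. The metric and the normal change by $O(|d\zeta|)$. Twice the new mean curvature is therefore
$$2H+\nu\cdot\Delta_g\zeta+O(|d\zeta|)(|A|+|\nabla^2\zeta|).$$
Square this and integrate. ∎

The next statement is known. It follows from Hélein's Coulomb frame and Wente's inequality [19, Lemma 5.1.4 and Theorem 3.1.2]; see also [20]. It is conformally invariant, so the Riemann mapping theorem reduces it to the unit disc.

**Lemma 2.** *There is $\eta_0>0$ with the following property. Let $R\subset\Sigma$ be a disc with piecewise smooth boundary and $\int_R|A|^2\le\eta_0$. Then the solution of $-\Delta_gu=K$, $u|_{\partial R}=0$, satisfies*
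$$\|u\|_\infty+\|du\|_{L^2}\le C\int_R|A|^2 .$$

In sector (b), the complex structure must be restored after a deformation. Corrections in Teichmüller space go back to Garsia [18] and were developed for the Willmore problem by Kuwert and Schätzle [8]. I need a version that is uniform at every bounded energy.

**Lemma 3.** *Let $X$ be a closed Riemann surface with a background metric, and let $\Lambda,\sigma>0$. There is $\gamma>0$ with the following property. For each conformal immersion $f$ of $X$ with $\int|A|^2\le\Lambda$, there is a union $\mathcal D$ of at most $3p$ discs of background radius at most $\sigma$. For every smooth $\zeta$ with $|d\zeta|\le\gamma$, there is a smooth $\xi$ supported in $\mathcal D$ such that*
$$\|d\xi\|_\infty\le\sigma,\qquad\|\nabla^2\xi\|_2\le\sigma,$$
*and $f+\zeta+\xi$ induces a complex structure biholomorphic to $X$.*

*Proof.* For $p=0$ take $\xi=0$. Otherwise choose points $x_i$, local coordinates around them, and a basis $q_j$ of the holomorphic quadratic differentials with $q_j(x_i)=\delta_{ij}$.

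I use two facts from Teichmüller theory [21]. First, the Bers embedding (for tori, the disc model) gives a bounded holomorphic map $\Pi$ on the unit ball of Beltrami coefficients $\mathfrak m$. It vanishes exactly on the Teichmüller class of $X$. After a linear change of coordinates, its derivative at $0$ is $\Pi'\mathfrak m=(\int\mathfrak m q_j\,dxdy)_j$. Second, the extremal dilatation $K_0$ in the class of $\mathfrak m$ satisfies the Reich–Strebel inequality
$$K_0\le\int|q|\,\frac{1+|\mathfrak m|}{1-|\mathfrak m|}$$
for some holomorphic $q$ with $\int|q|=1$.

Together with the Schwarz lemma, this gives $|\Pi(\mathfrak m)|\le C\|\mathfrak m\|_1$ for $\|\mathfrak m\|_\infty\le1/2$. Cauchy's estimate for $w\mapsto\Pi(w\mathfrak m)$ then yields
$$|\Pi(\mathfrak m)-\Pi'\mathfrak m|\le C\|\mathfrak m\|_\infty\|\mathfrak m\|_1\qquad(\|\mathfrak m\|_\infty\le1/4).\tag{2-2}$$

Fix a small $\tau>0$, and disjoint neighborhoods $U_i$ of $x_i$ on which $|q_j-\delta_{ij}|\le\tau$. Write $g=e^{2u}|dz|^2$ there. Liouville's equation and the Green function of $X$ give $\|Du\|_{L^1(U_i)}\le C(1+\Lambda)$.

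Among more than $\Lambda/\tau^2$ fixed disjoint discs in $U_i$, one has $\int|A|^2\le\tau^2$. On that disc, $u$ is the sum of the function of Lemma 2 and a harmonic function whose gradient is bounded in $L^1$. So there is a concentric disc $D_i$, of a radius $\rho$ depending only on $X,\Lambda,\tau$, on which
$$\operatorname{osc}u+\|Du\|_2\le C\tau^2.$$
Let $c_i$ be its center and put $\lambda_i=e^{u(c_i)}$. By Poincaré's inequality, there is a unit vector $e_i$ with $\int_{D_i}|\nu-e_i|\,dxdy\le C\rho^2\tau$.

Choose a real smooth function $\Phi$, compactly supported in the unit disc and even in $x$ and in $y$, with $\int\Phi_{\bar z}^2\,dxdy=1$. For $a=(a_i)$ in the closed unit polydisc, put $\xi_a=\varphi_ie_i$ on $D_i$, where
$$\varphi_i=\lambda_i\rho\sqrt{\tau|a_i|}\;\Phi\!\left(e^{-\mathrm i\arg(a_i)/2}\,\frac{z-c_i}{\rho}\right).$$
This is well defined and continuous in $a$, because $\Phi$ is even. Both $\|d\xi_a\|_\infty$ and $\|\nabla^2\xi_a\|_2$ are at most $C\sqrt\tau$.

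The Beltrami coefficient of an immersion $F$ satisfies
$$\frac{\mathfrak m}{1+|\mathfrak m|^2}=\frac{F_{\bar z}\cdot F_{\bar z}}{2F_z\cdot F_{\bar z}}.$$
For $F=f+\xi_a$ it vanishes outside the discs, and on $D_i$ it is
$$\mathfrak m_a=\lambda_i^{-2}(\partial_{\bar z}\varphi_i)^2+O(\tau^{3/2}+\sqrt\tau\,|\nu-e_i|).$$
Hence $\|\mathfrak m_a\|_\infty\le C\sqrt\tau$ and $\|\mathfrak m_a\|_1\le C\rho^2\tau$. By (2-2),
$$\Pi(\mathfrak m_a)=\rho^2\tau\,(a+O(\sqrt\tau)).$$

Adding $\zeta$ changes the Beltrami coefficient, and therefore $\Pi$, by $O(\gamma)$. Take $\gamma=\rho^2\tau^{3/2}$ with $\tau$ small. Brouwer's theorem gives an $a$ at which $\Pi$ vanishes. ∎

Two applications of (2-1) show that, when $\gamma\le\sigma\le1/8$, the correction changes the energy by at most
$$C\sigma\,(1+\Lambda+\|\nabla^2\zeta\|_2^2).\tag{2-3}$$

### 2.2. The lower bound

Fix a small $\sigma>0$, and a normalized $f$ in the sector with $W(f)\le W_*+\sigma$.

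In sector (b), apply Lemma 3 with a parameter at most $\sigma$. Choose it so small that all corrected images of $\mathcal D$ lie in a union $B$ of balls whose doubles have preimage of area at most $\sigma$. In sector (a), put $\xi=0$ and $B=\emptyset$.

Perturb $f$ slightly in $C^2$ to an immersion $f_1$ with transverse self-intersections. In sector (b), keep $|d(f_1-f)|\le\gamma/2$. Choose finitely many disjoint closed patches, of total area at least $1-C\sigma$, with two properties:

- each patch is a graph of slope at most $\sigma$ over a regular planar domain, in some direction $e$;
- a neighborhood of its image misses $B$ and meets $f_1(\Sigma)$ only in the continuation of that graph.

The $j$th eigenvalue of $\Delta^2$ on $H_0^2$ of the unit square is asymptotic to $(4\pi j)^2$ [22]. Fix a large $n$, approximate the first $n$ eigenfunctions by test functions, and diagonalize. This gives $L^2$-orthonormal $w_1,\dots,w_n\in C_c^\infty((0,1)^2)$ whose Laplacians are orthogonal. Their norms $l_j=\|\Delta w_j\|_2$ satisfy
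$$\sum_{j\le n}\log l_j\le n\log(4\pi n)-n+o(n).\tag{2-4}$$

Put
$$\mathcal E=4(1-\sqrt\sigma)(E-W_*),\qquad s^2=4\pi n\epsilon/\sqrt{\mathcal E}.$$
For small $\epsilon$, the planar domains contain $M=(1+O(\sigma))s^{-2}$ disjoint squares of side $s$. On each square let $h$ be a combination of the rescaled, $L^2$-normalized $w_j$, with coefficients in
$$\mathcal B=\Big\{c\in\mathbb R^n:\ \sum_j s^{-4}l_j^2c_j^2\le\mathcal E/M\Big\}.$$
Then $\|\Delta h\|_2^2\le\mathcal E$. Since $\epsilon\sqrt E\to0$, we also have
$$\|Dh\|_\infty\le C_n\sqrt{\mathcal E/M}\to0,\qquad\|h\|_\infty\to0 .$$

Let $F_h=f_1+he+\xi$, where in sector (b) the correction $\xi$ is given by Lemma 3. The supports of $h$ and $\xi$ are disjoint, so their effects on $W$ add. For the ripples, the linear term of (2-1) equals $\frac12\int\Delta_g^2f_1\cdot he$, which tends to $0$. Thus
$$W(F_h)\le W_*+C\sigma+\tfrac14(1+C\sigma)\mathcal E+o(1)\le E,$$
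provided $\sigma$ is small in terms of $\alpha$.

Let $\bar\mu_h$ be the area measure of $F_h$ divided by its mass, which is $1+O(\sigma)$. The point of $F_h$ above $y$ has distance at least $(1-C\sigma)|h(y)-h'(y)|$ from the whole image of $F_{h'}$. Therefore
$$d(\bar\mu_h,\bar\mu_{h'})\ge(1-C\sigma)\|h-h'\|_2.\tag{2-5}$$

The similarity that normalizes $F_h$ has four bounded parameters, and its ratio is $1+O(\sigma)$. Sort these parameters to accuracy $\epsilon^2$. An optimal covering then splits $\mathcal B^M$ into $O(\epsilon^{-8})N(E,\epsilon)$ sets $Y$. For each $Y$, the measures $\bar\mu_h$ with $h\in Y$ lie within $(1+C\sigma)\epsilon$ of a single measure.

Take $h_1,\dots,h_k\in Y$ and probability weights $\pi_i$. Glue optimal couplings along the common center. This gives random points $X_i$ with laws $\bar\mu_{h_i}$, and a random point $X_0$, such that
$$\frac12\sum_{i,j}\pi_i\pi_j\,\mathbb E|X_i-X_j|^2\le\sum_i\pi_i\,\mathbb E|X_i-X_0|^2\le(1+C\sigma)\epsilon^2.$$
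This is the usual inequality for nonnegatively curved spaces [23].

By (2-5) and approximation, every probability measure on the closure $\bar Y$ has total variance at most $r^2$, where $r=(1+C\sigma)\epsilon$. Apply this to normalized Lebesgue measure. Since the Gaussian maximizes entropy at given variance,
$$\operatorname{vol}\bar Y\le\big(2\pi e\,r^2/(Mn)\big)^{Mn/2}.$$
Comparing with $(\operatorname{vol}\mathcal B)^M$, and using Stirling's formula and (2-4), we get
$$\begin{aligned}\log N+O(|\log\epsilon|)&\ge M\Big(n\log\frac{s^2\sqrt{\mathcal E}}{r}-\sum_j\log l_j-O(\log n)\Big)\\&\ge Mn\,(1-C\sigma-o_n(1)).\end{aligned}$$
Here $Mn=(1+O(\sigma))\sqrt{\mathcal E}/(4\pi\epsilon)$. Letting $\epsilon\to0$, then $n\to\infty$, then $\sigma\to0$ proves the lower bound in (1-4).

## §3. Quantization of Willmore Surfaces

I now show that an arbitrary surface carries no more information than these ripples.

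### 3.1. A rough bound

**Lemma 4.** *A normalized surface with $W\le E$ has diameter at most $C\sqrt E$. For $\epsilon<1/2$ and $E\ge4\pi$,*
$$\log N(E,\epsilon)\le C\big(\epsilon^{-2}+\sqrt E/\epsilon\big)\log(E/\epsilon).\tag{3-1}$$

*Proof.* For $x\in f(\Sigma)$, the monotonicity formula [5, §1] gives
$$1\le C\int_{f^{-1}(B_\rho(x))}(\rho^{-2}+H^2)\,d\mathrm{vol}.$$
For $\rho\le E^{-1/2}$, a maximal $2\rho$-separated subset of $f(\Sigma)$ thus has at most $C\rho^{-2}$ points. The surface is connected, so it lies within $2\rho$ of a tree of length at most $C/\rho$.

Taking $\rho=E^{-1/2}$ bounds the diameter. Taking $\rho=\min(\epsilon,E^{-1/2})/10$ covers the surface by $C/(\rho\epsilon)$ balls of radius $\epsilon/2$. Move the mass to their centers, and round the positions and the masses. ∎

For the sharp bound, dilate by $1/\epsilon$, so that the area becomes $S=\epsilon^{-2}$. The task is to approximate $\mu_f$, now of mass $S$, with $d^2\le S$. Put
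$$\Lambda=4E+8\pi p,\qquad\theta=\epsilon\sqrt\Lambda .$$
Then
$$\int|A|^2\le\Lambda=S\theta^2,\qquad\epsilon\le\theta\le C|\log\epsilon|^{-200}.$$
The expected entropy has order $S\theta$. The auxiliary scales are
$$t_1=\theta^{-4/5},\qquad t_2=\theta^{-1/2},\qquad\eta=\theta^{1/10},\qquad P=S\theta^{4/5},$$
$$L\asymp\theta^{-1/50},\qquad s=L\theta^{-1/2},\qquad s'=s/L^2,\qquad\delta\asymp\theta^{-1/4},$$
where $L$ and $s'/\delta$ are powers of $2$. I use repeatedly that $s^4\Lambda=SL^4$ and that $d^2$ is subadditive under sums of measures.

### 3.2. Cutting into cells

The use of slices and the Gauss–Bonnet formula is in the spirit of Simon's graphical decomposition [5]. The version below needs no bound on the number of sheets.

Take a randomly rotated and translated cubic grid of side $t$. Almost surely $f$ is transverse to its faces and edges and misses its vertices. Let $\omega$ be the normal of one family of planes, and let $\omega^\top$ be its projection to the tangent plane. The space curvature of a slice curve satisfies $|\kappa|\le|A|/|\omega^\top|$. The average of $|\omega^\top|^{-1}$ over directions is finite.

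By the coarea formula and Markov's inequality, for any prescribed region $U\subset\Sigma$ there is such a grid whose slices in $U$ satisfy
$$\text{length}\le C|U|/t,\qquad\int\kappa^2\le C\Lambda/t.\tag{3-2}$$

A *cell* of size $t$ is a component $R$ of the preimage of a cube of side $t$, or of its intersection with a cube of an earlier, transverse grid. It is a compact surface with convex corners. Let $\ell(R)$ be the length of its boundary, and put
$$b(R)=\int_R|A|^2+t\int_{\partial R}\kappa^2,$$
where the last integral is over the smooth sides.

**Lemma 5.** *We have $\ell(R)\le Ct(1+b)$ and $|R|\le Ct^2(1+b)$. If $b$ is sufficiently small, then $R$ is a disc.*

*Proof.* Let $k=\int_{\partial R}|\kappa|$, so that $k\le\sqrt{\ell b/t}$. Let $\Theta$ be the sum of the exterior angles, all of which are positive. Gauss–Bonnet gives $\Theta\le2\pi\chi(R)+b+k$. The total curvature of the boundary in space therefore satisfies
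$$k+\Theta\le2\pi\chi(R)+b+2k.\tag{3-3}$$

A closed curve in a ball of radius $2t$ has length at most $2t$ times its total curvature, by integration by parts. Hence $\ell\le Ct(1+b+\sqrt{\ell b/t})$, which gives the first bound. The divergence theorem for the position vector gives $|R|\le Ct\ell+Ct\sqrt{|R|b}$, and so the second.

If $b$ is small, then $\partial R\ne\emptyset$, since a closed surface has $\int|A|^2\ge8\pi$. Also $k\le C\sqrt b$. Fenchel's inequality $k+\Theta\ge2\pi$ and (3-3) now force $\chi(R)=1$. ∎

Call a cell *good* if $b\le\eta$, and *bad* otherwise.

First cut $\Sigma$ with $t=t_1$. By (3-2), $\sum b\le C\Lambda$. By Lemma 5, the bad cells have total area at most $Ct_1^2\Lambda/\eta=CS\theta^{3/10}$.

Next cut these bad cells with an independent grid of side $t_2$. Again $\sum b\le C\Lambda$. The union $\Gamma$ of all the cuts satisfies
$$|\Gamma|\le CP,\qquad\int_\Gamma\kappa^2\le C\Lambda/t_2.\tag{3-4}$$

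At most $C\Lambda/\eta$ bad cells remain, and their total area is at most $Ct_2^2\Lambda/\eta=CS\theta^{9/10}$. Their images can be covered by
$$C(\Lambda/\eta)(t_2/\delta)^3\le CS\theta^{23/20}$$
balls of radius $\delta$.

### 3.3. Cutting into squares

On a good cell $R$, take $u$ from Lemma 2. The metric $g_0=e^{-2u}g$ is flat, and $|u|\le C\eta$. Since $R$ is a disc, there is a locally isometric developing map $z$ from its interior to $\mathbb C$.

The geodesic curvatures of $\partial R$ in $g$ and in $g_0$ differ by $\partial_nu$. Applying the maximum principle to the positive and negative parts of $K$ gives $\int_{\partial R}|\partial_nu|\le\int_R|K|$.

A shortest path to $\partial R$ ends orthogonally on a side, because the corners are convex. So the points within distance $\tau$ of $\partial R$ have area at most
$$C\tau\,\ell(R)+C\tau^2\Big(\int_{\partial R}|\kappa|+\int_R|K|\Big).$$
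By (3-4) and Cauchy–Schwarz, the brackets sum to at most $CS\theta^{33/20}$. Consequently, for $\tau\le Cs$,
$$\sum_{R\text{ good}}\big|\{x\in R:\operatorname{dist}(x,\partial R)\le\tau\}\big|\le C\tau P.\tag{3-5}$$

For each good cell choose a square grid of side $s$ in $\mathbb C$, together with its dyadic refinements. By averaging over translations, we may assume that the points which $z$ maps within $sL^{-1/2}$ of the $s$-grid lines carry at most
$$4L^{-1/2}\int_R|A|^2\tag{3-6}$$
of the integral of $|A|^2$.

A *square* is a subset of the interior of $R$ that $z$ maps homeomorphically onto a closed grid square. Two squares are either nested or have disjoint interiors. A point at $g_0$-distance more than $2\tau$ from $\partial R$ lies in a square of side $\tau$.

The *large* squares are all the squares of side $s$. Their number $M$ satisfies $Ms^2\le(1+C\eta)S$. The *small* squares are the maximal ones among the squares with side in $[\delta,s']$ that are not contained in a large square.

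A small square of side $s'$ lies within $Cs$ of the cell boundary. One of side $\tau<s'$ lies within $C\tau$ of it, by maximality. By (3-5), the number of small squares is at most
$$CPs/s'^2+CP/\delta\le CS\theta^{21/20}.$$

The rest of the good cells lies within $C\delta$ of $\Gamma$, and has area at most $C\delta P$. Each component of $\Gamma$ contains a smooth closed slice curve. If its length is less than $\delta$, Fenchel's inequality gives $\int\kappa^2\ge4\pi^2/\delta$. By (3-4), there are at most $C\Lambda$ such short components. The image of this remainder is therefore covered by $C(P/\delta+\Lambda)\le CS\theta^{21/20}$ balls of radius $C\delta$.

Move this remainder, and the bad cells, to the centers of their covering balls. This produces at most $CS\theta^{21/20}$ point masses, at a cost
$$d^2\le C\delta^2\big(\delta P+S\theta^{9/10}\big)\le CS\theta^{1/20}=o(S).\tag{3-7}$$

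### 3.4. The surface over a square

Use $z=x+\mathrm iy$ as coordinate on each square $Q$. Put $a_Q=\int_Q|A|^2d\mathrm{vol}$ and $v_Q=\int_Q|Du|^2$. Then $a_Q\le\eta$, and Lemma 2 gives
$$\sum a_Q\le\Lambda,\qquad\sum(a_Q^2+v_Q)\le C\eta\Lambda.\tag{3-8}$$
The Gauss formula reads
$$\partial_{ij}f=A_{ij}\nu+O(|Du|).\tag{3-9}$$
In particular, $\sum\|D^2f\|_{L^2(Q)}^2\le C\Lambda$.

First replace the density $e^{2u}$ on $Q$ by its mean. Both densities exceed $1/2$. Interpolating linearly between them in the Benamou–Brenier formula [24] bounds the squared distance by $C$ times the squared $H^{-1}$ norm of their difference. By two applications of Poincaré's inequality, this is at most $Cs^4v_Q$. Since $f$ is $2$-Lipschitz on $Q$, the total cost is
$$Cs^4\eta\Lambda=CS\eta L^4\le CS\theta^{1/50}=o(S).\tag{3-10}$$

On the small squares, replace $f$ by its best affine approximation. The total squared $L^2$ error is at most $Cs'^4\Lambda=CSL^{-4}$.

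On a large square, choose a unit vector $e_Q$ with $\|\nu-e_Q\|_2\le Cs\sqrt{a_Q}$. Write $f=f^\top+he_Q$, where $h=f\cdot e_Q$. By (3-9),
$$\|D^2f^\top\|_{L^1(Q)}\le Cs\,(a_Q+\sqrt{v_Q}).$$
By the Poincaré–Sobolev inequality, $f^\top$ differs from an affine map by at most $Cs\|D^2f^\top\|_{L^1}$ in $L^2$. By (3-8), the total squared error is again bounded by (3-10).

It remains to treat $h$. Let $\varphi_k$, $k\in\mathbb N^2$, be the normalized Dirichlet eigenfunctions of $Q$, with eigenvalues $\lambda_k=\pi^2|k|^2/s^2$. Write
$$h=h_1+\sum_kc_{Q,k}\varphi_k,\qquad\Delta h_1=0,\qquad\sum_k\lambda_k^2c_{Q,k}^2=\|\Delta h\|_2^2 .$$

To approximate $h_1$, scale to the unit square and subtract the bilinear function that agrees with $h$ at the corners. By the trace theorem, the remaining data on each side have sine coefficients $\alpha_j$ with $\sum j^2\alpha_j^2\le C\|D^2h\|_2^2$. Their harmonic extensions $\sin(j\pi x)\sinh(j\pi y)/\sinh j\pi$ are orthogonal, with squared norm at most $C/j$. Discarding the terms with $j>m$, and scaling back, costs at most $Cs^4m^{-3}\|D^2h\|_2^2$. With $m=L^{3/2}$, the total is $CSL^{-1/2}$.

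Discarding the Dirichlet modes with $|k|>L^2$ costs at most $Cs^4L^{-8}\Lambda=CSL^{-4}$ in total. Define the *ripple* of $Q$ by
$$\psi_Q=\sum_{L^{3/4}<|k|\le L^2}c_{Q,k}\varphi_k .$$
We have shown that
$$\sum_{Q\text{ large}}\|f-T_Q-\psi_Qe_Q\|_{L^2(Q)}^2=o(S).\tag{3-11}$$
Here each component of $T_Q$ lies in a fixed space of dimension at most $CL^{3/2}$. That space is spanned by the bilinear functions, the retained harmonic functions, and the $\varphi_k$ with $|k|\le L^{3/4}$.

### 3.5. The energy of the ripples

The threshold $W_*$ enters because the ripples can be removed.

**Lemma 6.** *Uniformly in $f$ and $E$,*
$$\sum_Q\|\Delta\psi_Q\|_2^2\le4(E-W_*)+o(E).$$

*Proof.* Take $\chi_Q\in C_c^\infty(Q)$ with $0\le\chi_Q\le1$, equal to $1$ at distance at least $sL^{-1/2}$ from $\partial Q$, and with $|D^j\chi_Q|\le C(sL^{-1/2})^{-j}$ for $j=1,2$. Put $\phi_Q=\chi_Q\psi_Q$.

The frequency restrictions on $\psi_Q$ and Cauchy–Schwarz give
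$$\|\Delta\phi_Q-\chi_Q\Delta\psi_Q\|_2\le CL^{-1/4}\|\Delta\psi_Q\|_2,$$
$$\|D\phi_Q\|_\infty\le C\sqrt{\log L}\,\|\Delta\psi_Q\|_2\le C\sqrt{\eta\log L}.$$
The last inequality uses $|\Delta h|\le C|A|$. Thus $\zeta=-\sum\phi_Qe_Q$ is smooth on $\Sigma$, with $\|d\zeta\|_\infty=o(1)$. By (3-8), $\|\nabla^2\zeta\|_2^2\le C\Lambda$.

Since $|\nu\cdot e_Q|\le1$ and $|u|\le C\eta$, Lemma 1 gives
$$W(f+\zeta)\le W(f)-\frac12\sum\int_Q\Delta h\,\Delta\phi_Q+\frac14\sum\|\Delta\phi_Q\|_2^2+o(\Lambda).$$

By orthogonality, $\int_Q\Delta h\,\Delta\psi_Q=\|\Delta\psi_Q\|_2^2$. By (3-6),
$$\sum\int_Q(1-\chi_Q)\,|\Delta h\,\Delta\psi_Q|\le CL^{-1/4}\Lambda.$$
It follows that
$$W(f+\zeta)\le E-\frac14\sum\|\Delta\psi_Q\|_2^2+o(\Lambda).$$

It remains to show that $W(f+\zeta)\ge W_*-o(E)$. In sector (a), $f+\zeta$ belongs to the sector, so this is immediate. In sector (b), it suffices to consider sequences along which $E$ either is bounded or tends to infinity. In the first case, use Lemma 3 and (2-3) with $\sigma$ arbitrarily small. In the second case, $W_*=o(E)$. ∎

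### 3.6. The count

Apart from the coefficients of the ripples, the approximating measure is described by the following data:

- the positions of the point masses;
- the affine maps on the small squares, each reparametrized on the unit square;
- the coefficients of $T_Q$ in an orthonormal basis, and the vectors $e_Q$;
- the masses of all the pieces.

The number of these real parameters is at most
$$CS\theta^{21/20}+CML^{3/2}\le CS\theta^{101/100}.$$
By Lemma 4 and (3-11), each is bounded by a fixed power of $1/\epsilon$.

Round them to a sufficiently high fixed power of $\epsilon$, preserving the total mass. The masses are rounded before $f$ is replaced by its approximations, so that the displaced mass travels at most the diameter. The cost is $d^2=o(S)$. The logarithm of the number of possible outcomes, including the numbers of pieces, is at most
$$CS\theta^{101/100}|\log\epsilon|=o(S\theta).\tag{3-12}$$

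Now list the Dirichlet eigenvalues of the $M$ large squares together, in increasing order. Counting lattice points in a quarter disc shows that the $j$th is at least $4\pi j/(Ms^2)$. Let $c=(c_j)$ be the ripple coefficients in this order, with zeros for the modes outside the band. Since $E-W_*\ge\alpha$, Lemma 6 gives
$$\sum_jj^2c_j^2\le a^2,\qquad a=(1+o(1))\,\frac{S\sqrt{E-W_*}}{2\pi}.\tag{3-13}$$

I use the following known theorem [16,17]: *as $a/r\to\infty$, the ellipsoid $\{\sum j^2c_j^2\le a^2\}$ in $\ell^2$ can be covered by $\exp((1+o(1))a/r)$ balls of radius $r$.*

Take $r=(1-\sigma)\sqrt S$, and replace $c$ by the center of a ball containing it. The rounded density on each square is at most $1+C\eta$. Couple the true and the approximating maps through the same points of the square. By (3-7), (3-10) and (3-11), the resulting measure is within
$$(1+C\eta)(1-\sigma)\sqrt S+o(\sqrt S)\le\sqrt S$$
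of $\mu_f$. Combining (3-12) and (3-13),
$$\log N(E,\epsilon)\le\frac{1+o(1)}{1-\sigma}\,\frac{\sqrt{E-W_*}}{2\pi\epsilon}.$$
Since $\sigma$ is arbitrary, Theorem 1 is proved. ∎

### 3.7. The partition function

Since $N$ is nondecreasing in $E$, we have $Z\ge e^{-\beta E}N(E,\epsilon)$ for every $E$. The value $E=W_*+(4\pi\beta\epsilon)^{-2}$ lies in the range of Theorem 1, with $\alpha=(4\pi\beta_0)^{-2}$. It gives the lower bound in (1-5).

For the upper bound, fix a small $\sigma>0$ and put $E_1=\epsilon^{-2}|\log\epsilon|^{-400}$. Split the integral (1-3) into three parts.

Energies at most $W_*+\sigma$ contribute at most
$$e^{-\beta W_*+\sqrt\sigma/\epsilon},$$
and $1/\epsilon\le\beta_0/(\beta\epsilon^2)$.

On $[W_*+\sigma,E_1]$, put $x=E-W_*$ and use Theorem 1 together with
$$\frac{(1+\sigma)\sqrt x}{2\pi\epsilon}\le(1-\sigma)\beta x+\frac{(1+\sigma)^2}{16\pi^2(1-\sigma)\beta\epsilon^2}.$$
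This part contributes at most
$$\sigma^{-1}\exp\Big(-\beta W_*+\frac{(1+\sigma)^2}{16\pi^2(1-\sigma)\beta\epsilon^2}\Big).$$

For $E\ge E_1$, consider (3-1) separately for $E\le\epsilon^{-3}$ and for $E>\epsilon^{-3}$. In both cases
$$\log N\le CE|\log\epsilon|^{401}\le\beta E/2.$$
The contribution is at most $2e^{-\beta E_1/2}\le2e^{-\beta W_*}$.

Since $1/(\beta\epsilon^2)\to\infty$ and $\sigma$ is arbitrary, Theorem 2 follows. ∎

## §4. Discussion

For all spheres and for all tori, Theorem 1 and [7] give, respectively,
$$\log N\sim\frac{\sqrt{E-4\pi}}{2\pi\epsilon},\qquad\log N\sim\frac{\sqrt{E-2\pi^2}}{2\pi\epsilon}.$$
At this order, the genus and the complex structure affect the density of states only through $W_*$. In particular, the law holds for every Fuchsian group, where the flows on tori from [4] are not available. The right side of (1-4) is strictly increasing in $E$. So, for fixed $E>W_*$, every shell $E-\alpha<W\le E$ has the same leading entropy as the whole sublevel set.

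Theorem 1 also limits the possible meaning of (1-2). A smooth compact family of immersions with $D$ parameters contains only $O(\epsilon^{-D})$ distinguishable states. This applies to a finite-gap torus of regular surfaces, and to finitely many MNV flows over bounded times. Finitely many such families therefore account for an exponentially small fraction of a shell. The states that dominate the count have a number of active modes of order $\sqrt{E-W_*}/\epsilon$.

The second term of (1-5) has the same dependence on temperature and length as Helfrich's steric free energy [25]. Here the length is the resolution of the measurement, and the constant is exact.

I have regularized by counting. I have not constructed a limiting path measure, and I do not prove (1-2) for such a measure.

Two questions remain open. The first is the behavior at fixed $\beta$. The relevant energies are then of order $\epsilon^{-2}$, the ripples no longer have small slope, and the renormalization studied in [12] should matter. The second is the sum over all genera. The proof bounds $\int|A|^2$ through the Gauss–Bonnet formula, and it does not decide whether a growing number of small necks changes the constant in (1-4).

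## References

[1] S. Matsutani, *On density of state of quantized Willmore surface*, J. Phys. A 31 (1998); arXiv:solv-int/9707007.

[2] A. M. Polyakov, *Fine structure of strings*, Nucl. Phys. B 268 (1986).

[3] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996).

[4] I. A. Taimanov, *Modified Novikov–Veselov equation and differential geometry of surfaces*, Amer. Math. Soc. Transl. Ser. 2, 179 (1997).

[5] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993).

[6] M. Bauer and E. Kuwert, *Existence of minimizing Willmore surfaces of prescribed genus*, Int. Math. Res. Not. (2003).

[7] F. C. Marques and A. Neves, *Min-max theory and the Willmore conjecture*, Ann. of Math. 179 (2014).

[8] E. Kuwert and R. Schätzle, *Minimizers of the Willmore functional under fixed conformal class*, J. Differential Geom. 93 (2013).

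[9] E. Kuwert and Y. Li, *$W^{2,2}$-conformal immersions of a closed Riemann surface into $\mathbb R^n$*, Comm. Anal. Geom. 20 (2012).

[10] T. Rivière, *Variational principles for immersed surfaces with $L^2$-bounded second fundamental form*, J. Reine Angew. Math. 695 (2014).

[11] A. Nachman, P. Perry and D. Tataru, *Large data global well-posedness for the modified Novikov–Veselov system*, arXiv:2511.21564.

[12] L. Peliti and S. Leibler, *Effects of thermal fluctuations on systems with small surface tension*, Phys. Rev. Lett. 54 (1985).

[13] A. N. Kolmogorov and V. M. Tikhomirov, *$\epsilon$-entropy and $\epsilon$-capacity of sets in function spaces*, Uspekhi Mat. Nauk 14 (1959).

[14] M. Sh. Birman and M. Z. Solomyak, *Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$*, Mat. Sb. 73 (1967).

[15] E. M. Bronshtein, *$\epsilon$-entropy of convex sets and functions*, Siberian Math. J. 17 (1976).

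[16] S. Graf and H. Luschgy, *Sharp asymptotics of the metric entropy for ellipsoids*, J. Complexity 20 (2004).

[17] T. Allard and H. Bölcskei, *Entropy of compact operators with applications to Landau–Pollak–Slepian theory and Sobolev spaces*, arXiv:2406.05556; *Metric entropy of ellipsoids in Banach spaces*, arXiv:2504.18321, §3.2.

[18] A. M. Garsia, *An imbedding of closed Riemann surfaces in Euclidean space*, Comment. Math. Helv. 35 (1961).

[19] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge Univ. Press, 2002.

[20] S. Müller and V. Šverák, *On surfaces of finite total curvature*, J. Differential Geom. 42 (1995).

[21] F. P. Gardiner and N. Lakic, *Quasiconformal Teichmüller Theory*, Amer. Math. Soc., 2000.

[22] Å. Pleijel, *On the eigenvalues and eigenfunctions of elastic plates*, Comm. Pure Appl. Math. 3 (1950).

[23] K.-T. Sturm, *Metric spaces of lower bounded curvature*, Exposition. Math. 17 (1999).

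[24] J.-D. Benamou and Y. Brenier, *A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem*, Numer. Math. 84 (2000).

[25] W. Helfrich, *Steric interaction of fluid membranes in multilayer systems*, Z. Naturforsch. 33a (1978).
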